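\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\R{{\mathbb R}}
\newcommand\one{\mathbf 1}

\begin{document}
\title[Extinction times with general infectious periods]{Extinction Times in the
Subcritical SIS Epidemic with General Infectious Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brightwell, House and Luczak proved a Gumbel limit law for the extinction time of
the Markov SIS epidemic throughout the subcritical regime, and asked what happens
when infectious periods are not exponential. We determine the asymptotic
distribution of the extinction time for every infectious period with finite mean,
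throughout that regime and from any number of initial infectives, apart from one
degenerate type of initial condition.

Our approximation is uniform in time, with error $O(\kappa^{-1}\log\kappa)$, where
$\kappa=N(1-\mathcal R_0)^2$, $N$ is the population size and $\mathcal R_0$ is the
basic reproduction ratio. This order is best possible, even in the Markov case.
We deduce a Gumbel law for light-tailed infectious periods, which contains the
theorem of Brightwell, House and Luczak, and a Fr\'echet law, without cut-off,
for regularly varying tails.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Epidemiological motivation}

Once control measures have pushed the basic reproduction ratio $\mathcal R_0$ of a
disease below~1, one wants to know how long they must be kept in place. For the
Markov SIS epidemic in a population of size $N$, Brightwell, House and
Luczak~(2018) answered this question in the whole \emph{subcritical regime}, where
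$(1-\mathcal R_0)N^{1/2}\to\infty$. The Markov property forces the duration of a
case to be exponentially distributed, which is rarely realistic. Their paper ends
by asking whether the results extend to general durations.

In this paper we give such an extension of their main theorem, with an error bound
of optimal order. The picture is as follows.
\begin{itemize}
\item Whatever the distribution of the infectious period, the probability of
extinction by time $t$ can be read off from two deterministic quantities: the
predicted number of infectives, and the mean size of a surviving chain of infection.
\item For light tails, the extinction time has Gumbel fluctuations and exhibits
cut-off. Near criticality, its length is proportional to the second moment of the
infectious period.
\item For power-law tails, with $\mathcal R_0$ bounded away from~1, the limit law
is Fr\'echet and there is no cut-off.
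\end{itemize}

\subsection{Technical background and outline of paper}

Let $Q$ and $Q_0$ be random variables with values in $(0,\infty)$, and choose the
unit of time so that $\E Q=1$. In a population of size $N$, let $X_N(t)$ be the
number of infectives at time $t$. New infections occur at rate
\[
\lambda X_N(t)\big(1-X_N(t)/N\big).
\]
Each new case lasts for a time distributed as $Q$, after which the individual is
susceptible again. Initially there are $n\in\{1,\dots,N\}$ infectives, whose
remaining infectious periods are distributed as $Q_0$. All these periods are
independent. Thus $\mathcal R_0=\lambda$. We assume that $0<\lambda\le1$, and write
\[
T_N=\inf\{t:X_N(t)=0\},\qquad \eps=1-\lambda,\qquad \kappa=N\eps^2,\qquad x_0=n/N.
\]

If $Q$ and $Q_0$ are exponential with mean~1, then $X_N$ is the stochastic logistic
process. In our notation, the main theorem of Brightwell, House and Luczak~(2018)
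says that, if $\lambda$ is bounded away from~0, $\kappa\to\infty$ and
$n\eps\to\infty$, then
\begin{equation}\label{eq.bhl}
\eps T_N+\log\Big(\frac{\lambda}{N\eps^2}+\frac1{n\eps}\Big)\to G
\end{equation}
in distribution, with convergence of the means. Here $G$ is a standard Gumbel
variable: $\Pr(G\le v)=e^{-e^{-v}}$, and $\E G$ is Euler's constant $\gamma$.
Foxall~(2021) went on to classify the limit laws of $T_N$ for the logistic process
in all regimes. Barbour, Hamza, Kaspi and Klebaner~(2015) treat the final phase of
more general Markov population processes with fixed parameters.

Less is known for general $Q$. Ball, Britton and Neal~(2016) show that the mean
duration of an epidemic started by one new case does not depend on the law of $Q$.
They also study the supercritical epidemic, as does Neal~(2014). For subcritical
branching processes, where there is no interaction between individuals, Gumbel laws
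with fixed parameters are given by Jagers, Klebaner and Sagitov~(2007) and
Mehri~(2026). Mougabe-Peurkor, Dram\'e, N'zi and Pardoux~(2024) use a branching
approximation to study the extinction time of non-Markov SIR and SEIR epidemics.
We know of no earlier limit law for the subcritical SIS epidemic with general $Q$
and $n$ of order $N$, and no earlier sharp rate of approximation across the
subcritical regime in the Markov case.

Two deterministic functions appear in our results. Set $k(t)=\lambda\Pr(Q>t)$ and
$g(t)=x_0\Pr(Q_0>t)$, write $*$ for convolution on $[0,\infty)$, and let $x$ and $W$
solve
\begin{equation}\label{eq.volterra}
x=g+k*\big(x(1-x)\big),\qquad W=1+k*W.
\end{equation}
The first equation takes the place of the logistic differential equation. It gives
the law of large numbers for $X_N/N$ on bounded time intervals; see Pang and
Pardoux~(2022). The solution of the second is
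\[
W(t)=1+\int_0^t w(s)\,ds\le\frac1\eps,\qquad\text{where } w=\sum_{j\ge1}k^{*j};
\]
we put $W(t)=0$ for $t<0$. This is the scale function of the branching process with
birth rate $\lambda$ and lifetimes distributed as $Q$. By Lambert~(2010,
Proposition~5.6), if that process starts from one individual with remaining
lifetime $r$, then
\begin{equation}\label{eq.lambert}
\Pr(\text{extinct by time }t)=W(t-r)/W(t),
\end{equation}
and its size at time $t$, given survival, is geometric with mean $W(t)$. One may
therefore think of $Nx(t)/W(t)$ as the expected number of chains of infection that
survive to time $t$. We can now state our main theorem.

\begin{theorem}\label{thm.main}
Let $\beta\in(0,1]$, with $\beta<1$ if $Q_0$ is almost surely constant. There is a
constant $C$, depending only on $\beta$ and the law of $Q_0$, such that, for all $N$,
all $1\le n\le\beta N$, all $\lambda\in(0,1]$, all $Q$ with mean~$1$ and all $t\ge0$,
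\begin{equation}\label{eq.main}
\left|\Pr(T_N\le t)-\Big(1-\frac{Nx(t)}{nW(t)}\Big)^{n}\right|
\le C\,\frac{\log(2+K)}{K},\qquad\text{where } K=\frac{N}{W(t)^2}.
\end{equation}
If $\beta\le1/4$, then $C$ is an absolute constant. For $\lambda<1$ we have
$K\ge\kappa$, so the error is at most $C\kappa^{-1}\log(2+\kappa)$, uniformly in $t$.
\end{theorem}

No moment of $Q$ beyond the first is assumed, the law of $Q$ may vary with $N$, and
there is no lower bound on $n\eps$. At an extra cost of at most $1/n$, the
approximation may be replaced by $\exp(-Nx(t)/W(t))$. Theorem~\ref{thm.sharp} below
shows that the order $\kappa^{-1}\log\kappa$ is attained by the logistic process.

The condition on $\beta$ excludes only the situation where almost everyone is
infected and they all recover at the same instant. It cannot be dropped. If
$Q=Q_0=1$, $n=N-1$ and $\lambda$ is fixed, then $\Pr(T_N\le1)\to e^{-\lambda}$,
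whereas the approximation tends to $\exp(-e^{-\lambda}(1-e^{-\lambda}))$.

Theorem~\ref{thm.main} reduces the search for limit laws to a deterministic problem.
For light tails the answer is as follows.

\begin{theorem}\label{thm.gumbel}
Fix the laws of $Q$ and $Q_0$, and let $\lambda$ and $n$ depend on $N$, with
$\limsup n/N<1$ if $Q_0$ is constant. Suppose that $\kappa\to\infty$ and
$n\eps\to\infty$, and that, for some $\theta>0$,
\[
\E e^{\theta Q}+\E e^{\theta Q_0}<\infty,\qquad
\liminf_{N\to\infty}\lambda(\E e^{\theta Q}-1)>\theta.
\]
For large $N$, let $\alpha\in(0,\theta)$ solve $\lambda(\E e^{\alpha Q}-1)=\alpha$.
Then $B=\lim_{t\to\infty}e^{\alpha t}x(t)$ exists in $(0,\infty)$, and, as
$N\to\infty$,
\[
\alpha T_N-\log(N\eps B)\to G\quad\text{in distribution},\qquad
\E T_N=\frac{\log(N\eps B)+\gamma+o(1)}{\alpha}.
\]
If also $\lambda\to1$, then $\alpha\sim2\eps/\E Q^2$ and
\begin{equation}\label{eq.barely}
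\alpha T_N+\log\Big(\frac1{N\eps^2}+\frac{\E Q^2}{2n\eps\,\E Q_0}\Big)\to G.
\end{equation}
\end{theorem}

For the logistic process, $\alpha=\eps$ and $1/B=1/x_0+\lambda/\eps$, and we
recover~\eqref{eq.bhl} under its original hypotheses. When $\lambda\to1$, the
condition on the $\liminf$ holds automatically. Formula~\eqref{eq.barely} shows that
the insensitivity found by Ball, Britton and Neal~(2016) for one initial case is lost
for large initial states.

For general $Q$, the monotone couplings used for birth-and-death chains are not
available, since an extra infective may block an infection that would have lasted
longer. Moreover, $x(t)$ need not decay at any regular rate. Our approach is to
replace the infection rate by its tangent at $Nx(t)$. The tangent is formally the
birth rate of a branching process with immigration, and the remainder is a perfect
square. Neal~(2014) used a branching process with immigration to approximate this
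model near its endemic equilibrium. Our martingale is modelled
on~\eqref{eq.lambert} and on its extension to time-dependent rates by Lambert and
Stadler~(2013).

Section~\ref{sec.det} contains estimates for the linearised integral equation, and
Section~\ref{sec.mart} an exact identity for the epidemic. We use that identity in
Section~\ref{sec.conc} to prove concentration, and adapt it in
Section~\ref{sec.final} to the end of the epidemic. Theorem~\ref{thm.main} is proved
in Section~\ref{sec.proof}, and its sharpness in Section~\ref{sec.sharp}.
Sections~\ref{sec.light} and~\ref{sec.heavy} treat light and heavy tails. We do not
treat supercritical epidemics, and in the critical window $\kappa=O(1)$ our bound
tends to zero only at times with $W(t)=o(N^{1/2})$.

From now on we write $X$ for $X_N$ and $\|\cdot\|_p$ for the $L^p$ norm of a random
variable. The positive constants $c$ and $C$ may change from line to line. In
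Sections~\ref{sec.det}--\ref{sec.proof}, they depend only on what is allowed in
Theorem~\ref{thm.main}.

\section{The deterministic process: linearised equations}\label{sec.det}

Until the end of Section~\ref{sec.proof}, we fix $t$ and write
\[
W=W(t),\qquad K=\frac N{W^2},\qquad \Lambda=\frac{Nx(t)}{W},\qquad
\eta=\frac{\log K}{K}.
\]
Note that $Wx(t)=\Lambda/K$. Since~\eqref{eq.main} is trivial for bounded $K$, we
assume that $K$ exceeds a suitably large constant.

We start with some elementary bounds on $x$. If $x(1-x)$ is replaced by its positive
part, which is Lipschitz, then the first equation in~\eqref{eq.volterra} has a unique
locally bounded solution $x\ge0$. It satisfies
\begin{gather*}
1-x(\tau)=\Gamma(\tau)-\lambda\int_0^\tau x(1-x)^+\,ds,\\
\Gamma(\tau)=1-g(\tau)+\lambda\int_0^\tau\Pr(Q\le\tau-s)\,x(1-x)^+\,ds.
\end{gather*}
As $\Gamma$ is non-negative and non-decreasing, $1-x$ cannot become negative. So $x$
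solves the original equation, and
$1-x(\tau)\ge e^{-\tau}\Gamma(\tau)\ge e^{-\tau}(1-g(\tau))$. It is also clear
from~\eqref{eq.volterra} that
\begin{equation}\label{eq.crude}
x(\tau)\le x_0W(\tau),\qquad x(\tau)\le g(\tau)+1/4.
\end{equation}

If $x_0\le1/4$, set $t_0=0$. Otherwise choose $0\le t_1<t_0$, depending only on
$\beta$ and the law of $Q_0$, with
\[
\beta\Pr(Q_0>t_1)<1,\qquad \Pr(Q_0\ge t_0)>0,\qquad \Pr(Q_0>t_0)\le1/4.
\]
(If $Q_0$ has an atom at the top of its support, let $t_0$ be that atom. If not, take
$t_1$ and $t_0$ below the top of the support and far enough into the upper tail.) In
all cases,
\begin{equation}\label{eq.t0}
x\le1/2\ \text{ on }[t_0,\infty),
\end{equation}
and, if $t_0>0$, then $x\ge c$ on $[0,t_0)$ and $x(1-x)\ge c$ on $[t_1,t_0)$.

For a measurable function $a$ with $|a|\le1$, define
\[
A_af=k*(af),\qquad R_af=\sum_{j\ge0}A_a^j(k*f).
\]
The unique locally bounded solution of $y=h+k*(ay+f)$ is then
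\begin{equation}\label{eq.solve}
y=h+R_a(ah+f).
\end{equation}
For a terminal time $\tau$, we have $R_af(\tau)=\int_0^\tau m(s)f(s)\,ds$, where
$m=m_{a,\tau}$ solves the backward equation
\[
m(s)=k(\tau-s)+\int_s^\tau k(u-s)a(u)m(u)\,du.
\]
In particular, $m(s)$ depends only on the restriction of $a$ to $[s,\tau]$. We define
$U=U_{a,\tau}$ and $m_0$ by
\[
U(s)=1+\int_s^\tau am\quad(0\le s\le\tau),\qquad U(s)=0\quad(s>\tau),\qquad
m_0=U(0)-\E U(Q_0).
\]
By Fubini's theorem, for $s\le\tau$,
\begin{equation}\label{eq.dual}
\lambda\big(U(s)-\E U(s+Q)\big)=m(s),\qquad x_0m_0=g(\tau)+R_a(ag)(\tau).
\end{equation}

When $a\equiv1$, we have $m(s)=w(\tau-s)$ and $U(s)=W(\tau-s)$. If $|a|\le a'$, then
$|m_{a,\tau}|\le m_{a',\tau}$. Hence, for every $a$,
\begin{equation}\label{eq.dom}
\int_0^\tau|m|\le W(\tau),\qquad |m_0|\le W(\tau),\qquad |U(s)|\le W(\tau-s).
\end{equation}
Applying~\eqref{eq.solve} to $y=W(\cdot-s)$, with $h=\one_{[s,\infty)}$ and
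$f=(1-a)y$, gives
\begin{equation}\label{eq.UW}
\Big|\frac{U(s)}{W(\tau-s)}-1\Big|\le\int_0^\tau(1-a)|m|\qquad(s\le\tau).
\end{equation}
Finally, $k*(1-a)\le1-A_a1$, so a telescoping sum shows that
\begin{equation}\label{eq.tele}
R_a(1-a)\le1\qquad\text{if }a\ge0.
\end{equation}

The slope of $x(1-x)$ is $1-2x$, which can be negative before $t_0$. We control it by
\[
b=\max(x,1-x),
\]
which satisfies $|1-2x|\le b$, $b\ge1/2$ and $1-b\le x$, with $1-b=x$ on
$[t_0,\infty)$. Let $\bar x=g+R_b(bg)$, so that $\bar x=g+A_b\bar x$ and
$x\le\bar x$. The purpose of this section is the following lemma.

\begin{lemma}\label{lem.det}
We have
\begin{enumerate}
\item[(a)] $\bar x\le g+R_b(g+\one_{[0,t_0)})\le Cx$ on $[0,\infty)$;
\item[(b)] $R_bx(\tau)\le C\big(Wx(\tau)\log K+1/K\big)$ for $\tau\le t$;
\item[(c)] $x(s)\,R_b\one_{[0,s]}(\tau)\le CWx(\tau)$ for $s\le\tau\le t$.
\end{enumerate}
\end{lemma}

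\begin{proof}
(a) Let $y=\bar x+R_b\one_{[0,t_0)}$, so that $y=g+k*(by+\one_{[0,t_0)})$. Since
$1/2\le b\le1$, it is enough to show that $y\le Cx$. If $t_0=0$, then $y=x$.
Otherwise, Gronwall's inequality gives $y\le C$, and so $y\le Cx$, on $[0,t_0)$. For
$\tau\ge t_0$, both $f=x$ and $f=y$ satisfy an equation
\[
f(\tau)=h_f(\tau)+\int_{t_0}^\tau k(\tau-s)(1-x(s))f(s)\,ds,
\]
where
\[
h_y(\tau)\le g(\tau)+C\int_0^{t_0}k(\tau-s)\,ds,\qquad
h_x(\tau)\ge g(\tau)+c\int_{t_1}^{t_0}k(\tau-s)\,ds.
\]
As $k(\tau-s)$ is non-decreasing in $s$, we have $h_y\le Ch_x$, and hence $y\le Cx$.

(b) Since $x\le1-b+\one_{[0,t_0)}$, part~(a) and~\eqref{eq.tele} give $R_bx\le C$.
Also $k*x\le2A_b\bar x$ and $A_b\bar x\le\bar x$, so each term of the series for
$R_bx$ is at most $2\bar x$. Writing $\pi_j=(A_1^j1)(t)$, we get, for every $J$,
\[
R_bx(\tau)\le2J\bar x(\tau)+(A_b^JR_bx)(\tau)\le CJx(\tau)+C\pi_J.
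\]
For $j\ge1$ we have $\pi_j=\int_0^tk^{*j}$, so $\pi_{i+j}\le\pi_i\pi_j$ and the
sequence is non-increasing. Its sum is $W$, so $\pi_{\lceil2W\rceil}\le1/2$. Taking
$J=\lceil2W\rceil\lceil\log_2K\rceil$ gives $\pi_J\le1/K$, which proves~(b).

(c) For $r\ge0$, set $f_\tau(r)=U_{b,\tau}(0)-U_{b,\tau}(r)$, and define $f_s$ in the
same way. These functions are non-decreasing and vanish at~0. We claim that
\[
\phi=U_{b,s}(0)f_\tau-f_\tau(s)f_s
\]
is non-negative. For $r>s$ this holds because $f_s(r)=U_{b,s}(0)$. On $[0,s]$, the
function $\phi$ is absolutely continuous, and~\eqref{eq.dual} gives
$\phi'(r)=\lambda b(r)(\E\phi(r+Q)-\phi(r))$. Therefore
\[
\phi(r)=\int_0^r\lambda b(u)\,e^{-\lambda\int_u^rb}\,\E\phi(u+Q)\,du\qquad(r\le s).
\]
If $\inf\phi$ were negative, this would give $\inf\phi\ge(1-e^{-s})\inf\phi$, which
is impossible as $\phi$ is bounded. This proves the claim.

By~\eqref{eq.dual}, $x_0\E f_\tau(Q_0)=\bar x(\tau)$, and likewise for $s$. So
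$\E\phi(Q_0)\ge0$ says that
\[
f_\tau(s)\bar x(s)\le U_{b,s}(0)\bar x(\tau)\le CWx(\tau).
\]
It remains to note that
$f_\tau(s)=R_b(b\one_{[0,s]})(\tau)\ge\frac12R_b\one_{[0,s]}(\tau)$.
\end{proof}

\section{The stochastic process: an exact identity}\label{sec.mart}

For any number $z$, we have
\begin{equation}\label{eq.tangent}
X(1-X/N)=(1-2z)X+Nz^2-(X-Nz)^2/N.
\end{equation}
The next lemma turns this into a formula for a weighted generating function of
$X(\tau)$. It does not require the slope $1-2z$ to be positive.

\begin{lemma}\label{lem.identity}
Let $z:[0,\tau]\to[0,1]$ be measurable and non-random, and let $m$, $U$ and $m_0$
correspond to $a=1-2z$ and the terminal time $\tau$. Suppose that $\sigma\in\R$ and
that $U+\sigma$ has no zero in $[0,\tau]$. Set
\[
I_\sigma=\frac1N\int_0^\tau\frac{m\,(X-Nz)^2}{U+\sigma}\,ds,\qquad
h_\sigma=\Big(1-\frac{m_0}{U(0)+\sigma}\Big)^{n}
\exp\Big(-N\int_0^\tau\frac{mz^2}{U+\sigma}\,ds\Big).
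\]
Then, with the convention $0^0=1$,
\[
\E\Big[\Big(\frac{\sigma}{1+\sigma}\Big)^{X(\tau)}e^{-I_\sigma}\Big]=h_\sigma.
\]
\end{lemma}

\begin{proof}
Reveal each infectious period when it begins. For $s\le\tau$, let
\[
H(s)=\prod_i\frac{U(d_i)+\sigma}{U(s)+\sigma},
\]
where the product is over the individuals infective at time $s$, and $d_i>s$ are
their recovery times. A factor tends to~1 as its individual recovers. So between
infections $H$ is absolutely continuous, with derivative $HXam/(U+\sigma)$.
By~\eqref{eq.dual}, an infection at time $s$ multiplies $H$ by a factor with
conditional mean $1-m(s)/\big(\lambda(U(s)+\sigma)\big)$. Using~\eqref{eq.tangent},
the drift of $H$ is therefore $H\psi$, where
\[
\psi=\frac{m}{U+\sigma}\big(aX-X(1-X/N)\big)
=\frac m{U+\sigma}\Big(\frac{(X-Nz)^2}{N}-Nz^2\Big).
\]
All these quantities, and the infection rate, are bounded. Hence
$H(s)\exp(-\int_0^s\psi)$ is a martingale on $[0,\tau]$. The lemma follows, since
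$\E H(0)=(1-m_0/(U(0)+\sigma))^n$ and $H(\tau)=(\sigma/(1+\sigma))^{X(\tau)}$.
\end{proof}

\section{Initial and intermediate phases: integral equation approximation}
\label{sec.conc}

Set $D(\tau)=X(\tau)-Nx(\tau)$ and $v(\tau)=\big(Nx(\tau)W+W^2\big)^{1/2}$. We show
that $D(\tau)$ is of order at most $v(\tau)$ for all $\tau\le t$, however large $t$
is, and that extinction is unlikely while $\Lambda$ is large.

\begin{lemma}\label{lem.conc}
\textup{(a)} For all $\tau\le t$, we have $\|D(\tau)^2\|_2\le Cv(\tau)^2$.

\textup{(b)} If $\Lambda\ge K^{1/5}$, then $\Pr(T_N\le t)\le C\eta$.
\end{lemma}

On the initial interval $[0,t_0]$, a standard estimate is enough.

\begin{lemma}\label{lem.initial}
There is a constant $C_1$ such that $\E\exp\big(D(\tau)^2/(C_1N)\big)\le2$ for all
$\tau\le t_0$.
\end{lemma}

\begin{proof}
Let $M=X-Ng-k*(X(1-X/N))$. For fixed $\tau$, $M(\tau)$ is the sum of two terms. One
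is a centred binomial variable with $n$ trials, from the initial infectives. The
other is the compensated count of infections in $[0,\tau]$ that last beyond $\tau$,
whose compensator is at most $N/4$. The exponential martingale of this counting
process gives $\E e^{\theta M(\tau)}\le\exp(2N(e^\theta-1-\theta))$ for all real
$\theta$. As $|M(\tau)|\le2N$, it follows that
$\Pr(|M(\tau)|\ge r)\le2e^{-cr^2/N}$ for all $r\ge0$.

Thus $\|M(\tau)\|_*\le CN^{1/2}$, for the sub-Gaussian norm
$\|Y\|_*=\inf\{r>0:\E e^{Y^2/r^2}\le2\}$. Since $u(1-u)$ is 1-Lipschitz on $[0,1]$,
we have $|D(\tau)|\le|M(\tau)|+\int_0^\tau|D|$. Taking norms and applying Gronwall's
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.conc}]
For $\tau\le t$, let $m$, $U$ and $m_0$ correspond to $a=1-2x$ and the terminal time
$\tau$. By~\eqref{eq.t0}, $m\ge0$ and $U\ge1$ on $[t_0,\tau]$. Define
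\[
\Delta(\tau)=\frac1N\int_{t_0\wedge\tau}^\tau mD^2\ge0,\qquad
\Delta_0(\tau)=\frac2N\int_0^{t_0\wedge\tau}|m|D^2,\qquad
L(\tau)=D(\tau)+\Delta(\tau).
\]
We first bound $L$. From~\eqref{eq.solve} and~\eqref{eq.dual},
$x(\tau)=x_0m_0+\int_0^\tau mx^2$. By Lemma~\ref{lem.det}(a), $x_0|m_0|$ and
$\int_0^{t_0\wedge\tau}|m|$ are at most $Cx(\tau)$. As $m\ge0$ after $t_0$, it follows
that
\begin{equation}\label{eq.abs}
x_0|m_0|+\int_0^\tau|m|x^2\le Cx(\tau).
\end{equation}

Apply Lemma~\ref{lem.identity} with $z=x$ and $\sigma=1/\theta$, where
$0<|\theta|\le1/(2W)$. Then $\sigma/(1+\sigma)\ge e^{-\theta}$. By~\eqref{eq.dom},
the function $1/(U+\sigma)=\theta/(1+\theta U)$ has modulus at most $2|\theta|$ and
is within $2\theta^2W$ of $\theta$. It is at most $\theta$ wherever $U\ge0$. Hence
$I_\sigma\le\theta\Delta(\tau)+|\theta|\Delta_0(\tau)$. Also
$|m_0/(U(0)+\sigma)|\le1$, so~\eqref{eq.abs} gives
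$h_\sigma\le\exp(-\theta Nx(\tau)+C\theta^2Nx(\tau)W)$. We conclude that
\[
\E\exp\big(-\theta L(\tau)-|\theta|\Delta_0(\tau)\big)
\le\exp\big(C\theta^2Nx(\tau)W\big).
\]
Taking $\theta=\pm1/(2v(\tau))$ yields
\begin{equation}\label{eq.Ltail}
\E\exp\Big(\frac{|L(\tau)|-\Delta_0(\tau)}{2v(\tau)}\Big)\le C.
\end{equation}
By Lemma~\ref{lem.initial}, $\|\Delta_0(\tau)\|_4\le C$, and so
$\|L(\tau)\|_4\le Cv(\tau)$.

(a) Since $D=L-\Delta$, $\Delta\ge0$ and $D\ge-Nx$, we have
$|D|\le|L|+\min(\Delta,Nx)$. Therefore
\begin{equation}\label{eq.selfbound}
D^2\le3L^2+\tfrac32Nx\Delta.
\end{equation}
Let $\rho=\sup_{\tau\le t}\|D(\tau)^2\|_2/v(\tau)^2$, which is finite.
Applying~\eqref{eq.tele} to the function $(1-2x)\one_{[t_0,\infty)}$ gives
$\int_{t_0\wedge\tau}^\tau mx\le1/2$. By Minkowski's inequality,
\[
\|\Delta(\tau)\|_2\le\frac\rho N\int_{t_0\wedge\tau}^\tau m\,(NxW+W^2)
\le\rho W\Big(\frac12+\frac1K\Big).
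\]
For $K\ge12$, \eqref{eq.selfbound} now gives $\rho\le C+\frac78\rho$. This
proves~(a).

(b) Take $\tau=t$. If $X(t)=0$, then $Nx(t)=\Delta(t)-L(t)$. So one of
$|L(t)|-\Delta_0(t)$ and $\Delta(t)+\Delta_0(t)$ is at least $\Lambda W/2$.
By~\eqref{eq.Ltail}, the first event has probability at most
$C\exp(-c\Lambda^{1/2})\le C\eta$. For the second, part~(a) and
Lemma~\ref{lem.det}(b) give
\[
\E\big(\Delta(t)+\Delta_0(t)\big)\le CW\big(R_bx(t)+1/K\big)\le CW\Lambda\eta,
\]
and we apply Markov's inequality.
\end{proof}

\section{Final phase: truncating the linearisation}\label{sec.final}

In this section we assume that $\Lambda\le K^{1/5}$, and set
$\zeta=(1+\Lambda)\eta$. Since $K$ is large, $\zeta$ is small. Also
$Wx(t)\le\zeta$ and $1/K\le\zeta$.

An epidemic that is extinct by time $t$ is typically far below $Nx(s)$ at times $s$
just before $t$. For those times we take the tangent at~0 instead. If $W>2$, choose
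$s_*\in(0,t)$ with $W(t-s_*)=W/2$. Otherwise set $s_*=t$. In this section and the
next, $m$, $U$, $m_0$, $I_\sigma$ and $h_\sigma$ are as in Lemma~\ref{lem.identity},
with
\[
\tau=t,\qquad z=x\one_{[0,s_*]}.
\]
Thus $m\ge0$ on $[t_0,t]$, while $m(s)=w(t-s)$ and $U(s)=W(t-s)$ on $[s_*,t]$.

\begin{lemma}\label{lem.final}
We have $x\le Cx(t)$ on $[s_*,t]$ and $U\ge W/4$ on $[0,s_*]$. Also
\begin{equation}\label{eq.mbounds}
x_0|m_0|+\int_0^{t_0\wedge t}|m|\le Cx(t),\qquad \int_0^t|m|x\le C\zeta.
\end{equation}
Moreover, for $0\le\sigma\le W/K$,
\begin{equation}\label{eq.h}
\big|h_\sigma-(1-\Lambda/n)^n\big|\le C\eta,\qquad 0\le h_\sigma\le e^{-\Lambda/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is trivial if $W\le2$, so suppose that $W>2$. By~\eqref{eq.UW}
and Lemma~\ref{lem.det}(b), $U_{b,t}(0)\ge(1-C\zeta)W\ge3W/4$. For $s\in[s_*,t]$ we
have $U_{b,t}(s)\le W/2$, and so
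$R_b\one_{[0,s]}(t)\ge U_{b,t}(0)-U_{b,t}(s)\ge W/4$. Lemma~\ref{lem.det}(c) now
gives $x(s)\le Cx(t)$.

Next we transfer Lemma~\ref{lem.det} to the kernel $m$. Let $b^*$ equal $b$ on
$[0,s_*]$ and~1 afterwards, so that $|1-2z|\le b^*$. By~\eqref{eq.solve},
$R_{b^*}f=R_bf+R_{b^*}((b^*-b)R_bf)$. Hence, for $f\ge0$,
\[
\int_0^t|m|f\le R_bf(t)+\int_{s_*}^tw(t-\tau)x(\tau)R_bf(\tau)\,d\tau
\le(1+CWx(t))\sup_{s_*\le\tau\le t}R_bf(\tau).
\]
Parts (a) and (b) of Lemma~\ref{lem.det} therefore give~\eqref{eq.mbounds}, and
part~(c) gives
\begin{equation}\label{eq.harnack}
x(s)|U(s)-U(0)|\le x(s)\int_0^s|m|\le CWx(t)\qquad(s\le s_*).
\end{equation}
By~\eqref{eq.UW} and~\eqref{eq.mbounds}, $U(s)=(1+O(\zeta))W(t-s)$ on $[0,t]$. In
particular $U\ge W/4$ on $[0,s_*]$, and $U(0)+\sigma=(1+O(\zeta))W$. Together
with~\eqref{eq.harnack}, this shows that
\begin{equation}\label{eq.recip}
x(s)\Big|\frac1{U(s)+\sigma}-\frac1W\Big|\le\frac CW\big(\zeta x(s)+x(t)\big)
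\qquad(s\le s_*).
\end{equation}

Since $x(1-x)=(1-2z)x+2zx-x^2$, formula~\eqref{eq.solve} gives
\begin{equation}\label{eq.mean}
x_0m_0+\int_0^{s_*}mx^2=x(t)+\int_{s_*}^tmx^2=(1+O(\zeta))x(t),
\end{equation}
the last integral being at most $CWx(t)^2$. As in~\eqref{eq.abs}, it follows that
$\int_0^{s_*}|m|x^2\le Cx(t)$.

Now write $h_\sigma=\big((1-p_0)e^{-p_1}\big)^n$ and $p=\Lambda/n$, so that
\[
p=\frac{x(t)}{x_0W}\in[0,1],\qquad p_0=\frac{m_0}{U(0)+\sigma},\qquad
p_1=\frac1{x_0}\int_0^{s_*}\frac{mx^2}{U+\sigma}.
\]
We have $|p_0|+|p_1|\le Cp$. By~\eqref{eq.mbounds}, \eqref{eq.recip}
and~\eqref{eq.mean}, $p_0+p_1=p+O(\zeta p)$. By~\eqref{eq.crude},
$|p_1|\le4\int_0^t|m|x\le C\zeta$. Hence
\[
(1-p_0)e^{-p_1}=1-p_0-p_1+O\big(|p_1|(|p_0|+|p_1|)\big)=1-p+O(\zeta p).
\]
The left side is non-negative, because
$1-p_0=(\E U(Q_0)+\sigma)/(U(0)+\sigma)$. So both it and $1-p$ lie in $[0,1-p/2]$.
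Thus $0\le h_\sigma\le e^{-\Lambda/2}$, and
\[
|h_\sigma-(1-p)^n|\le Cn\zeta p\,(1-p/2)^{n-1}
\le C\Lambda(1+\Lambda)e^{-\Lambda/2}\eta\le C\eta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

We apply Lemma~\ref{lem.identity} twice, with $\sigma=0$ for the lower bound and
$\sigma=W/K$ for the upper bound. Using $\sigma=0$ in the upper bound would cost a
factor $\log W$ in place of $\log K$, which is too much when $\kappa$ grows slowly.

\begin{proof}
Write $P=\Pr(T_N\le t)=\Pr(X(t)=0)$. We must show that
$|P-(1-\Lambda/n)^n|\le C\eta$. If $\Lambda>K^{1/5}$, then both terms are at most
$C\eta$, by Lemma~\ref{lem.conc}(b). So we assume that $\Lambda\le K^{1/5}$.

\emph{Lower bound.} We may assume that $\Lambda\le\log K$, since otherwise
$(1-\Lambda/n)^n\le1/K$. The kernel $m$ can be negative only on
$[0,t_0\wedge s_*]$, where $z=x$ and $U\ge W/4$. Hence
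\[
-I_0\le J:=\frac4{NW}\int_0^{t_0\wedge t}|m|D^2.
\]
By~\eqref{eq.mbounds}, $\omega:=4W^{-1}\int_0^{t_0\wedge t}|m|\le C\Lambda/N\le C\eta$.
In particular $C_1\omega\le1$, so Jensen's inequality and Lemma~\ref{lem.initial}
give $\E e^J\le2^{C_1\omega}\le1+C\eta$. By Lemma~\ref{lem.identity},
\[
h_0=\E\big[\one_{\{X(t)=0\}}e^{-I_0}\big]\le P+\E(e^J-1)\le P+C\eta.
\]
The lower bound now follows from~\eqref{eq.h}.

\emph{Upper bound.} Let $\sigma=W/K$ and $\iota=\|I_\sigma\|_2$. For $s\in[s_*,t]$,
Lemmas~\ref{lem.conc}(a) and~\ref{lem.final} give
$\|X(s)^2\|_2\le C(1+\Lambda)^2W^2$. Using the same lemmas on $[0,s_*]$, we obtain
\begin{align*}
\iota&\le\frac C{NW}\int_0^{s_*}|m|\,(NxW+W^2)
+\frac{C(1+\Lambda)^2}{K}\int_{s_*}^t\frac{w(t-s)}{W(t-s)+\sigma}\,ds\\
&\le C\zeta+\frac{C(1+\Lambda)^2}{K}\log\frac{W+\sigma}{\sigma}
\ \le\ C(1+\Lambda)^2\eta.
\end{align*}
By Lemma~\ref{lem.identity} and the Cauchy--Schwarz inequality,
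\[
h_\sigma\ge\E\big[\one_{\{X(t)=0\}}(1-I_\sigma)\big]\ge P-\iota P^{1/2}.
\]
Therefore $P^{1/2}\le h_\sigma^{1/2}+\iota$, and so
$P\le h_\sigma+\iota h_\sigma^{1/2}+\iota^2$. By~\eqref{eq.h},
$\iota h_\sigma^{1/2}\le C(1+\Lambda)^2e^{-\Lambda/4}\eta\le C\eta$. Also
$\iota^2\le CK^{4/5}\eta^2\le C\eta$. The upper bound follows from~\eqref{eq.h}.

The law of $Q_0$ and the number $\beta$ entered the constants only through the choice
of $t_0$ and $t_1$. If $\beta\le1/4$, then $t_0=0$ and all the constants are absolute.
\end{proof}

\section{Sharpness of the error bound}\label{sec.sharp}

We now find the leading term of the error for the logistic process, at one initial
state and one time. In this section, all implied constants are absolute.

\begin{theorem}\label{thm.sharp}
Let $Q$ and $Q_0$ be exponential with mean~$1$, and suppose that $\kappa$ is
sufficiently large. Take $n=\lceil N^{1/2}\rceil$ and $t=\eps^{-1}\log(n\eps)$. Then
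\[
\Pr(T_N\le t)-\Big(1-\frac{Nx(t)}{nW(t)}\Big)^n
=-\frac{\lambda}{2e}\,\frac{\log\kappa}{\kappa}+O\Big(\frac1\kappa\Big).
\]
\end{theorem}

So the uniform bound in Theorem~\ref{thm.main} has the right order whenever
$\lambda$ is bounded away from~0, at whatever rate $\kappa$ tends to infinity.

\begin{proof}
Here $W(s)=(1-\lambda e^{-\eps s})/\eps$ and
$x(s)=x_0e^{-\eps s}/(1+x_0(W(s)-1))$. The linear birth-and-death chain with rates
$\lambda$ and~1, started from one individual, has generating function and survival
probability at time $s$ given by
\[
f_s(u)=1-\frac{e^{-\eps s}(1-u)}{1+(W(s)-1)(1-u)},\qquad
p(s)=\frac{e^{-\eps s}}{W(s)}.
\]
Each of $1/n$, $e^{-\eps t}$ and $n/(N\eps)$ is $O(\kappa^{-1/2})$. Hence
$np(t)=1+O(\kappa^{-1/2})$ and $x_0(W(t)-1)=\lambda n/(N\eps)+O(1/\kappa)$. It
follows that
\begin{equation}\label{eq.approx}
\Big(1-\frac{Nx(t)}{nW(t)}\Big)^n=(1-p(t))^n+\frac{\lambda n}{eN\eps}+O(1/\kappa).
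\end{equation}

Let $Y$ be the linear chain started from $n$, coupled so that $X\le Y$, and let
$q_s=1-p(t-s)$. Since $q_s^{Y(s)}$ is a martingale, Dynkin's formula for $X$ gives
\begin{equation}\label{eq.dynkin}
\Pr(T_N\le t)=(1-p(t))^n
+\frac\lambda N\int_0^tp(t-s)\,\E\big[X(s)^2q_s^{X(s)}\big]\,ds.
\end{equation}
The function $u\mapsto(1-q)u^2q^u$ is Lipschitz on $[0,\infty)$, uniformly in
$q\in(0,1)$. Also $d(s)=\E(Y(s)-X(s))$ satisfies $d'\le-\eps d+\E Y^2/N$, and
$\E Y(s)^2\le n^2e^{-2\eps s}+2n\eps^{-1}e^{-\eps s}$. So
$\int_0^\infty d=O(\eps^{-2})$, and replacing $X$ by $Y$ on the right
of~\eqref{eq.dynkin} introduces an error $O(1/\kappa)$.

Put $r=W(t-s)/W(t)$. At $u=q_s$ we have
\[
f_s=1-p(t),\qquad f_s'=e^{-\eps s}r^2,\qquad f_s''=2(W(s)-1)e^{-\eps s}r^3,
\]
and
\[
\E\big[Y(s)^2q_s^{Y(s)}\big]
=n(n-1)f_s^{n-2}(q_sf_s')^2+nf_s^{n-1}(q_sf_s'+q_s^2f_s'').
\]
Let $y=e^{-\eps(t-s)}$. Then $p(t-s)=p(t)e^{\eps s}/r$,
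$q_s=(1-y)/(1-\lambda y)$ and $r=(1+O(\kappa^{-1/2}))(1-\lambda y)$. So, up to a
factor $1+O(\kappa^{-1/2})$, the new integrand is
\[
\frac1e\Big(ne^{-\eps s}(1-y)^2(1-\lambda y)+(1-y)
+\frac{2\lambda}\eps(1-e^{-\eps s})(1-y)^2\Big).
\]
As $ne^{-\eps s}y=1/\eps$, the integral of the bracket over $[0,t]$ is
\[
\frac n\eps-\frac{(2+\lambda)t}{\eps}+t+\frac{2\lambda t}\eps+O(\eps^{-2})
=\frac{n-t}{\eps}+O(\eps^{-2}).
\]
Therefore $\Pr(T_N\le t)=(1-p(t))^n+\lambda(n-t)/(eN\eps)+O(1/\kappa)$. Now
subtract~\eqref{eq.approx} and use $\eps t=\frac12\log\kappa+O(1)$.
\end{proof}

\section{Light tails: proof of Theorem~\ref{thm.gumbel}}\label{sec.light}

In the last two sections the laws of $Q$ and $Q_0$ are fixed. Constants may depend on
these laws and on the sequence of parameters, but not on $N$. We first note that
$x$ tends to zero uniformly in the parameters.

\begin{lemma}\label{lem.decay}
Let $\ell(t)$ be the supremum of $x(s)$ over $s\ge t$ and $\lambda,x_0\in(0,1]$. Then
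$\ell(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For large $t$, \eqref{eq.crude} gives $\ell(t)\le1/2$. Then~\eqref{eq.volterra} gives
\[
\ell(2t)\le\Pr(Q_0>t)+\int_t^\infty\Pr(Q>s)\,ds+\ell(t)(1-\ell(t)).
\]
So the limit $\ell_\infty$ of the non-increasing function $\ell$ satisfies
$\ell_\infty\le\ell_\infty(1-\ell_\infty)$, and must be zero.
\end{proof}

Assume now the hypotheses of Theorem~\ref{thm.gumbel}. By passing to subsequences,
we may suppose that $\lambda\to\lambda_*\in(0,1]$ and
$\alpha\to\alpha_*\in[0,\theta)$. We take $N$ large throughout, and write $\asymp$
for equality up to constant factors.

\begin{lemma}\label{lem.light}
Let $y(t)=e^{\alpha t}x(t)$. Then $\alpha\asymp\eps$ and $w(t)\asymp e^{-\alpha t}$.
The limit $B=y(\infty)$ exists and satisfies $1/B\asymp1/x_0+1/\eps$. For all
$t\ge0$,
\begin{equation}\label{eq.ylower}
y(t)\ge cB,\qquad x_0e^{-\theta t}+\int_0^te^{-\theta(t-s)}x(s)\,ds\le Cx(t).
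\end{equation}
If $t=t(N)$ and $\alpha t\to\infty$, then $y(t)/B\to1$. If $\lambda\to1$, then
\[
\alpha\sim\frac{2\eps}{\E Q^2},\qquad
\frac1B\sim\frac{\E Q^2}{2x_0\E Q_0}+\frac1\eps.
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=\int_0^\infty e^{zs}\Pr(Q>s)\,ds=(\E e^{zQ}-1)/z$. This function is
analytic in $\operatorname{Re}z<\theta$, and is $O(1/|z|)$ there. Set
$\nu=\lambda\Phi'(\alpha)\asymp1$. Since $\eps=\lambda(\Phi(\alpha)-\Phi(0))$, we have
$\alpha\asymp\eps$. If $\lambda\to1$, then $\nu\to\E Q^2/2$ and $\nu\alpha\sim\eps$.

For $\operatorname{Re}z\le\alpha_*$ and $z\ne\alpha_*$, we have
$|\Phi(z)|<\Phi(\alpha_*)$. So we may fix $\delta>0$, with $\alpha_*+3\delta<\theta$,
such that the simple zero $\alpha_*$ is the only zero of $1-\lambda_*\Phi$ in
$\operatorname{Re}z\le\alpha_*+2\delta$. By Rouch\'e's theorem, for all $\lambda$ in a
neighbourhood of $\lambda_*$, the function $1-\lambda\Phi$ has a single zero
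$\alpha(\lambda)\le\alpha_*+\delta$ in this half-plane, and is bounded away from~0 on
its boundary. The transform of the continuous function $w-k$ is
$(\lambda\Phi)^2/(1-\lambda\Phi)$, which is $O(|z|^{-2})$ at infinity. Inverting it
and moving the contour past the pole, we get
\begin{equation}\label{eq.renewal}
e^{\alpha t}w(t)=1/\nu+O(e^{-\delta t}),
\end{equation}
uniformly for $\lambda$ in this neighbourhood.

Write $w_{\lambda'}$ for $w$ with $\lambda'$ in place of $\lambda$. Since
$k\ge c\one_{[0,c]}$, the function $w_{\lambda'}$ is bounded below on bounded
intervals, uniformly for $\lambda'$ bounded away from~0. With~\eqref{eq.renewal},
this gives $w(t)\asymp e^{-\alpha t}$ throughout the neighbourhood. With
Lemma~\ref{lem.det}(a), it gives
\begin{equation}\label{eq.compact}
x\ge c\bar x\ge c(g+w_{\lambda/2}*g)\ge cx_0\quad\text{on any fixed bounded interval}.
\end{equation}

By~\eqref{eq.solve}, $x=g+w*g-w*(x^2)$. Also $e^{\alpha s}g(s)\le Cx_0e^{-2\delta s}$.
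Hence $y\le Cx_0$ and, by~\eqref{eq.renewal},
\begin{equation}\label{eq.yB}
|y(t)-B(t)|\le Cx_0e^{-\delta t}+C\int_0^te^{-\delta(t-s)}x(s)y(s)\,ds,
\end{equation}
where
\[
B(t)=\frac1\nu\Big(\int_0^\infty e^{\alpha s}g(s)\,ds
-\int_0^te^{-\alpha s}y(s)^2\,ds\Big).
\]

We show that the right side of~\eqref{eq.yB} is small compared with $y(t)$. Fix
$\rho<1$ so close to~1 that, for large $N$, $\rho^2\lambda$ is in the neighbourhood
above and $\alpha(\rho^2\lambda)\le\alpha+\delta/2$. Fix $u$ with
$\ell(u)\le1-\rho$, and let $\tilde x=x\one_{[u,\infty)}$. Then
$\tilde x\ge\rho\,k*\tilde x$, so $x\ge\rho^jk^{*j}*\tilde x$ for all $j\ge1$.
Multiplying by $\rho^j$ and summing gives $w_{\rho^2\lambda}*\tilde x\le Cx$. Thus
$\int_u^te^{-\delta(t-s)/2}y(s)\,ds\le Cy(t)$ for $t\ge u$. As $y\asymp x_0$ on
$[0,u+1]$ by~\eqref{eq.compact}, we obtain
\begin{equation}\label{eq.slow}
x_0e^{-\delta t/2}+\int_0^te^{-\delta(t-s)/2}y(s)\,ds\le Cy(t)\qquad(t\ge0).
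\end{equation}
This implies the second inequality in~\eqref{eq.ylower}. Splitting the integral
in~\eqref{eq.yB} at $t/2$ and using~\eqref{eq.slow}, we also find that
\[
|y(t)-B(t)|\le C\big(e^{-\delta t/4}+\ell(t/2)\big)y(t).
\]
So $y(t)/B(t)\to1$ as $t\to\infty$, uniformly in $N$. Now $B(t)$ is non-increasing,
$B(0)\asymp x_0$, and $y\asymp x_0$ on bounded intervals. It follows that
$B(t)\asymp y(t)$ for all $t\ge0$. Integrating the derivative of $1/B(t)$ gives
\[
\frac1{B(t)}=\frac{\nu}{\int_0^\infty e^{\alpha s}g(s)\,ds}
+\frac1\nu\int_0^te^{-\alpha s}\Big(\frac{y(s)}{B(s)}\Big)^2ds.
\]
Letting $t\to\infty$ gives the existence of $B=B(\infty)$ and both estimates for
$1/B$. It also gives $0\le1/B-1/B(t)\le Ce^{-\alpha t}/B$, so $y(t)/B\to1$ when
$\alpha t\to\infty$. Finally, $y(t)\ge cB(t)\ge cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gumbel}]
Let $\hat t=\alpha^{-1}\log(N\eps B)$. By Lemma~\ref{lem.light},
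$1/(N\eps B)\asymp1/(n\eps)+1/\kappa$. Hence $\alpha\hat t\to\infty$ and
$\alpha\hat t\le\log\kappa+C$. Also
\begin{equation}\label{eq.Wlimit}
0\le1-\eps W(t)=\eps\int_t^\infty w\le Ce^{-\alpha t}.
\end{equation}
For fixed $v\in\R$ and $t=\hat t+v/\alpha$, we therefore have
$Nx(t)/W(t)\to e^{-v}$. As $n\to\infty$, Theorem~\ref{thm.main} gives
$\Pr(T_N\le t)\to e^{-e^{-v}}$. This proves the convergence in distribution,
and~\eqref{eq.barely} follows from the last part of Lemma~\ref{lem.light}.

For the mean, we show that $V=\alpha(T_N-\hat t)$ is uniformly integrable. We have
$V\ge-\log\kappa-C$. By~\eqref{eq.ylower} and Theorem~\ref{thm.main},
\[
\Pr(V\le v)\le\exp(-ce^{-v})+C\kappa^{-1}\log\kappa.
\]
Since $\kappa^{-1}\log^2\kappa\to0$, this deals with the lower tail.

For the upper tail, Lemma~\ref{lem.conc}(a) gives $\E X(s)\le C(Nx(s)+1/\eps)$ for
all $s$. Let $\psi(u)$ be the expected number of cases that are in progress at time
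$\hat t$ and last beyond $\hat t+u$. By~\eqref{eq.ylower} and the bound
$Nx(\hat t)\le C/\eps$,
\[
\psi(u)\le Ng(\hat t+u)+\int_0^{\hat t}k(\hat t+u-s)\,\E X(s)\,ds
\le Ce^{-\theta u}/\eps.
\]
After time $\hat t$, the epidemic is contained in the branching process in which
every contact produces a new case. By~\eqref{eq.lambert}, a union bound
and~\eqref{eq.Wlimit},
\[
\Pr(T_N>\hat t+u)\le\frac{\psi(u)+(w*\psi)(u)}{W(u)}
\le\frac{Ce^{-\alpha u}}{\eps W(u)}\le Ce^{-\alpha u},
\]
once $\alpha u$ exceeds a constant. Thus $\E V\to\E G=\gamma$.
\end{proof}

\section{Heavy tails: absence of cut-off}\label{sec.heavy}

In this section $Q_0$ has the same law as $Q$, and we write $\bar F(t)=\Pr(Q>t)$.

We first observe that an exponential moment is necessary if $T_N$ is to be
$O(\eps^{-1}\log N)$ throughout the barely subcritical regime, as it is
in~\eqref{eq.barely}. Suppose that $Q$ has none. Then there are $u_j\ge j^3$ with
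$\bar F(u_j)\ge e^{-u_j/j^2}$. Take $n=N=\lceil e^{2u_j/j^2}\rceil$ and $\eps=1/j$,
so that $\kappa\to\infty$. With probability tending to~1, some initial case lasts
longer than $u_j$, and $\eps u_j/\log N\to\infty$.

For regularly varying tails, Theorem~\ref{thm.main} identifies the limit law. Let
$M_N=N\int_0^\infty x$. Integrating~\eqref{eq.volterra} gives
\begin{equation}\label{eq.total}
M_N=n+\lambda N\int_0^\infty x(1-x),\qquad n\le M_N\le n/\eps.
\end{equation}
So $M_N$ is the total number of cases in the deterministic process. The next result
says that $T_N$ behaves like the longest of $M_N$ independent infectious periods.

\begin{theorem}\label{thm.frechet}
Suppose that $\bar F$ is regularly varying with index $-\xi\le-1$, that
$\limsup\lambda<1$ and that $n\to\infty$. Choose $q_N$ with $M_N\bar F(q_N)\to1$.
Then, for every $v>0$,
\[
\Pr(T_N\le vq_N)\to\exp(-v^{-\xi})\qquad\text{as }N\to\infty.
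\]
\end{theorem}

\begin{proof}
We may assume that $\lambda\le\lambda_1<1$ for all $N$. Since $\bar F$ is a
non-increasing probability density, $\bar F^{*j}(t)\le j\bar F(t/j)$. By regular
variation, $\bar F(t/2)\le C\bar F(t)$ for all $t$, so
$\bar F^{*j}\le Cj^C\bar F$. Therefore
\[
x/x_0\le w/\lambda=\sum_{j\ge1}\lambda^{j-1}\bar F^{*j}\le C\bar F.
\]
In particular $\rho=x/(x_0\bar F)$ is bounded, and $\eps W(t)\to1$ as $t\to\infty$,
both uniformly in $N$.

Fix $u$, and split the convolution in~\eqref{eq.volterra} at $u$ and $t-u$. The
middle part is at most $Cx_0\bar F(t)\int_u^\infty\bar F$. For the outer parts, use
Lemma~\ref{lem.decay}, \eqref{eq.total} and the fact that
$\bar F(t-s)/\bar F(t)\to1$ uniformly for $s\le u$. This gives
\[
\rho(t)=\frac{M_N}{n}+\lambda\int_0^u\bar F(s)\rho(t-s)\,ds
+O\Big(\int_u^\infty\bar F\Big)+o(1)
\]
as $t\to\infty$, uniformly in $N$. Set
$d=\limsup_{t\to\infty}\sup_N|\rho(t)-M_N/(n\eps)|$, which is finite. Letting
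$t\to\infty$ and then $u\to\infty$ gives $d\le\lambda_1d$, so $d=0$.

Hence $Nx(t)/W(t)\sim M_N\bar F(t)$ as $t\to\infty$, uniformly in $N$. At $t=vq_N$,
this tends to $v^{-\xi}$. The result follows from Theorem~\ref{thm.main}.
\end{proof}

\end{document}
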